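# Pair Splitting and the Instability of Half-Filled Quantum-Hall Smectics

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the coupled-Luttinger-liquid (smectic) state of a half-filled high Landau level has a strongly relevant perturbation which earlier stability analyses dismissed or omitted. In this process two electrons leave one stripe edge for the two adjacent edges. We prove that its scaling dimension lies between 1 and 4/π whenever the interedge interaction is completely monotone beyond nearest neighbors, whatever the nearest-neighbor coupling. Every backscattering operator which locks the stripes into a Wigner crystal has dimension larger than 4/π. These bounds are sharp. We also prove them for the Hartree-Fock Coulomb kernel, exchange included, in every Landau level $N\ge2$, under explicit conditions on the stripe period and the screening distance. The half-filled smectic is thus unstable even when crystal backscattering is irrelevant. The process is the hopping of a composite fermion, and we treat it exactly for one interaction. Near half filling it generates backscattering resonantly, so that the estimated crystal gap rises as $\nu^*\to1/2$.

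## I. Introduction

Transport in clean two-dimensional electron systems becomes strongly anisotropic when a Landau level of index $N\ge2$ has partial filling $\nu^*$ close to 1/2 [1]. The anisotropy is attributed to the stripe states of Hartree-Fock theory [2], which have the symmetry of a smectic [3]. Whether the smectic survives at zero temperature has remained unsettled. MacDonald and Fisher [4] described the stripe edges as coupled chiral Luttinger liquids. For the parameters they examined numerically, $2k_F$ backscattering was relevant and favored a Wigner crystal. At half filling it was only weakly relevant, and the estimated gap was extremely small. Yi, Fertig and Côté [5], using different elastic constants, found backscattering irrelevant near half filling. Later analyses left the answer dependent on nonuniversal elastic functions [6].

In this article we show that at half filling a different process decides the question. In Section II we express the scaling dimensions of the model of Ref. [4] through one function. In Section III we bound the dimension of this process, which we call pair splitting, and compare it with all crystal operators. In Section IV we verify the hypothesis of that bound for the Coulomb interaction. These results are exact statements about the harmonic fixed point and require no numerical evaluation of its kernel. Section V treats the consequences, exactly for one interaction and by perturbative scaling otherwise. Throughout, "smectic" means the sliding fixed point, at which each edge conserves its own charge.

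Several ingredients have appeared before. A footnote in Ref. [4] (arXiv version) notes that half filling permits processes involving one electron stripe and one hole stripe, and states that they are irrelevant. We find that this statement is incorrect. Zülicke and MacDonald [7] identified the pair-splitting vertex at a reconstructed edge with three branches, and Zülicke solved that problem exactly. The dual fermions of Section V are those of Mross, Alicea and Motrunich [8]. Fuji and Furusaki [9] used composite-fermion hopping between wires to construct a state with an open Fermi surface. Karlhede [10] has recently solved a model of dipole hopping across half-filled stripes, in a Hilbert space without gapless edge modes. What is new here is the proof that pair splitting is relevant in the stripe phase, and more relevant than any crystal operator, together with its effect on the crystal gap.

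## II. Half-Filled Smectic Model

We set $\hbar$, the magnetic length $\ell$, and $e^2/\epsilon$ equal to one. The stripes run along $x$ with period $a$. At $\nu^*=1/2$ their edges are equally spaced, at $y_j=jb$ with $b=a/2$. Edge $j$ carries a chiral electron $\psi_j\sim e^{iy_jx+i\phi_j}$ with density $\rho_j=(-1)^j\partial_x\phi_j/2\pi$. At long wavelengths along the stripes, the action of Ref. [4] is

$$
S_0=\int_{x,\tau}\Big[\frac{i}{4\pi}\sum_j(-1)^j\partial_\tau\phi_j\,\partial_x\phi_j+\frac12\sum_{j,j'}\Gamma_{j-j'}\,\rho_j\rho_{j'}\Big]. \tag{1}
$$

For $j\ne0$ the couplings are $\Gamma_j=\Gamma(|j|b)$, where

$$
\Gamma(y)=U(0,y)-U(y,0),\qquad U(q,k)=\int\frac{dp}{2\pi}\,V(Q)F(Q)^2e^{-ipk}. \tag{2}
$$

Here $Q^2=q^2+p^2$ and $F(Q)=e^{-Q^2/4}L_N(Q^2/2)$. For a thin layer at distance $d$ from a screening plane, $V(Q)=2\pi(1-e^{-2Qd})/Q$.

A rigid shift of the stripes corresponds to $\rho_j\propto(-1)^j$ and costs no energy, which fixes $\Gamma_0$. Writing $\xi=\cos k$, we have

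$$
E(k)=\sum_j\Gamma_je^{ijk}=2\sum_{j\ge1}\Gamma_j\,[\cos jk-(-1)^j]\equiv(1+\xi)\,g(\xi). \tag{3}
$$

The number $B=g(-1)=E''(\pi)$ is proportional to the compression modulus of the stripes. We assume $B\ge0$, since otherwise the stripe state is already classically unstable.

The action couples $\phi(k)$ only to $\phi(k+\pi)$. In this basis its kernel is

$$
\frac{q_x}{2\pi}\begin{pmatrix}q_xE(k+\pi)/2\pi& i\omega\\ i\omega& q_xE(k)/2\pi\end{pmatrix}.
$$

Inverting it and integrating over $\omega$ and $q_x$ gives, up to a constant,

$$
\langle\phi_j(x,\tau)\phi_{j'}(0)\rangle=-\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{ik(j-j')}\big[\lambda(k)\ln r_k+i(-1)^j\alpha_k\big]. \tag{4}
$$

Here $\lambda=[E(k)/E(k+\pi)]^{1/2}$, and $r_k$ and $\alpha_k$ are polar coordinates of $(x,v_k\tau)$. The mode velocity $v_k=[E(k)E(k+\pi)]^{1/2}/2\pi$ has period $\pi$ in $k$. The $\alpha_k$ term does not affect scaling dimensions.

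Let $\theta_j=\phi_j-\phi_{j+1}$. The operator $e^{i\theta_j}$ moves an electron across an electron stripe or a hole stripe, according to the parity of $j$. Every charge-conserving vertex operator has the form $\exp(i\sum_jf_j\theta_j)$, with finitely many nonzero integers $f_j$. It conserves momentum along the stripes exactly when $\sum_jf_j=0$. With $\hat f=\sum_jf_je^{ijk}$, Eq. (4) gives its dimension as

$$
\Delta[f]=\frac12\int\frac{dk}{2\pi}|1-e^{ik}|^2|\hat f|^2\lambda=\frac1\pi\int_{-1}^{1}d\xi\,|\hat f|^2e^{\eta(\xi)},\qquad e^{2\eta(\xi)}=\frac{g(\xi)}{g(-\xi)}. \tag{5}
$$

The second form follows from $\lambda=|\cot(k/2)|\,e^\eta$. All dimensions are therefore controlled by the odd function $\eta$. An operator is relevant when $\Delta<2$.

## III. Backscattering and Pair-Splitting Interactions

We first consider operators for which all nonzero $f_j$ have $j$ of the same parity. These scatter across electron stripes only, or across hole stripes only. We call them crystal operators; they include the backscattering terms evaluated in Ref. [4] and the locking term of Ref. [5]. For them $|\hat f|^2$ is even in $\xi$, so

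$$
\Delta[f]=\frac1\pi\int_0^\pi dk\,|\hat f|^2\,W,\qquad W=\sin k\,\cosh\eta. \tag{6}
$$

This $W$ is the weight function of Ref. [4], with $q_ya=2k$. The leading operator, with phase $\theta_j-\theta_{j+2}$, has

$$
\Delta_1=\frac8\pi\int_0^1d\xi\,(1-\xi^2)\cosh\eta\ \ge\ \frac{16}{3\pi}. \tag{7}
$$

To bound all crystal operators at once, use

$$
W\ge\sin k=\frac4\pi\sum_{n\ge1}\frac{1-\cos2nk}{4n^2-1}.
$$

Parseval's identity then gives

$$
\Delta[f]\ge\frac2\pi\sum_{n\ge1}\frac{D_n}{4n^2-1},\qquad D_n=\sum_j(f_{j+2n}-f_j)^2 .
$$

A nonzero $f$ with zero sum has a positive part and a negative part. Each contributes at least 2 to $\sum_j|f_{j+2n}-f_j|$, so $D_n\ge4$. The inequality is strict when $2n$ is the distance between a positive and a negative entry. Since $\sum_n(4n^2-1)^{-1}=1/2$, we find for every kernel that

$$
\Delta[f]>4/\pi\qquad\text{for all crystal operators.} \tag{8}
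$$

The simplest momentum-conserving operator is not of this type. It is the pair-splitting vertex

$$
O_j=e^{i(\theta_{j-1}-\theta_j)}=e^{i(\phi_{j-1}-2\phi_j+\phi_{j+1})},\qquad O_j^\dagger\sim\psi_{j-1}^\dagger\psi_{j+1}^\dagger\,\psi_j\partial_x\psi_j . \tag{9}
$$

Its amplitude $t$ follows from Eq. (2). Two electrons with guiding centers $y_j\pm\delta$ scatter to $y_j\pm b$ with matrix element $U(b-\delta,b+\delta)-U(b+\delta,b-\delta)$. Hence

$$
t\propto(\partial_k-\partial_q)U(q,k)\big|_{q=k=b}. \tag{10}
$$

This expression is analytic for $b>0$. As $b\to0$ we have $\partial_kU=O(b)$, while the singularity of $V$ at $Q=0$ makes $\partial_qU$ of order $b\ln b$ (or $1/b$ without screening). So $t$ can vanish only at isolated values of the period.

Because $O_j$ contains a derivative, free-electron power counting gives it dimension 3. The smectic is far from that limit. Setting $|\hat f|^2=2(1-\xi)$ in Eq. (5) gives

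$$
\Delta_t=\frac2\pi\int_0^1d\xi\,\big[(1-\xi)e^{\eta}+(1+\xi)e^{-\eta}\big]. \tag{11}
$$

The integrand is at least $2\sqrt{1-\xi^2}$, so $\Delta_t\ge1$. It differs from 2 by $(1-e^{-\eta})[(1-\xi)e^\eta-(1+\xi)]$. Consequently $\Delta_t\le4/\pi$ provided that

$$
1\le\frac{g(\xi)}{g(-\xi)}\le\Big(\frac{1+\xi}{1-\xi}\Big)^2,\qquad0\le\xi<1. \tag{12}
$$

We now establish Eq. (12) for a wide class of interactions. Write

$$
g(\xi)=B+(1+\xi)\,h(\xi).
$$

By Eq. (3), $\Gamma_1$ adds only a constant to $g$, so $h$ does not depend on it. It is enough to show that

$$
(1+\xi)h\ \text{ is nondecreasing and }\ (1-\xi)h\ \text{ is nonincreasing on }[-1,1). \tag{13}
$$

Indeed, the first condition gives $h\ge0$ and $g(\xi)\ge g(-\xi)$ for $\xi\ge0$. The second gives $(1-\xi)h(\xi)\le(1+\xi)h(-\xi)$. Multiplying this by $1-\xi^2$ and adding $(1-\xi)^2B\le(1+\xi)^2B$ yields the upper bound in Eq. (12).

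Suppose that

$$
\Gamma_j=\int_0^\infty d\mu(\sigma)\,e^{-\sigma j}+\delta\Gamma_j\qquad(j\ge2), \tag{14}
$$

with $\mu$ a positive measure. The first term is a completely monotone sequence. The potential between parallel line charges has this form for any layered arrangement of dielectrics and gates, as one sees by expanding it in eigenfunctions of the normal direction. Orbital overlap and exchange spoil this form. They are strong for $j=1$, where we assume nothing, and weak for $j\ge2$, where the distance exceeds the cyclotron diameter.

For $\Gamma_j=e^{-\sigma j}$ the sum in Eq. (3) is geometric. With $c=\cosh\sigma$ it gives

$$
g=\frac{\tanh(\sigma/2)}{c-\xi},\qquad h=\frac{\tanh(\sigma/2)}{(c+1)(c-\xi)}. \tag{15}
$$

On $[-1,1)$ we have

$$
\Big(\frac{1+\xi}{c-\xi}\Big)'=\frac{c+1}{(c-\xi)^2}\ge\frac1{c+1},\qquad-\Big(\frac{1-\xi}{c-\xi}\Big)'=\frac{c-1}{(c-\xi)^2}\ge\frac{c-1}{(c+1)^2}.
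$$

The first term of Eq. (14) therefore satisfies Eq. (13), with both slopes at least

$$
P=\frac14\int d\mu(\sigma)\,\tanh^3(\sigma/2)\,\mathrm{sech}^4(\sigma/2) \tag{16}
$$

in magnitude.

To control the remainder, write $\cos jk=T_j(\xi)$, with $T_j$ a Chebyshev polynomial. By Taylor's theorem, $\delta\Gamma_j$ adds $\delta\Gamma_j\,h_j$ to $h$, where

$$
h_j(\xi)=2\int_0^1ds\,(1-s)\,T_j''\big(-1+s(1+\xi)\big).
$$

Derivatives of $T_j$ are largest in magnitude at the endpoints, where $|T_j''|=j^2(j^2-1)/3$ and $|T_j'''|=j^2(j^2-1)(j^2-4)/15$. It follows that

$$
\big|[(1\pm\xi)h_j]'\big|\le T_j''(1)+\tfrac23T_j'''(1)=\frac{j^2(j^2-1)(2j^2+7)}{45}\equiv C_j .
$$

We have thus proved our central result. *For any $\Gamma_1$ with $B\ge0$,*

$$
\sum_{j\ge2}C_j|\delta\Gamma_j|\le P\quad\Longrightarrow\quad1\le\Delta_t\le\frac4\pi. \tag{17}
$$

*By Eq. (8), pair splitting is then more relevant than every crystal operator.* The hypothesis holds automatically when $\delta\Gamma_j=0$.

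The bounds are sharp. With only $\Gamma_1$ nonzero we have $\eta=0$. In that case $\Delta_1=16/3\pi$, as found in Ref. [4], while $\Delta_t=4/\pi$, and the dimension of $e^{i(\theta_j-\theta_{j+2m})}$ tends to $4/\pi$ at large $m$. The value $\Delta_t=1$ is reached in the limit $\sigma\to0$ of Eq. (15).

The numbers of Ref. [4] give an independent check that mixed electron-hole processes are relevant. The dimension of $e^{i(\theta_j-\theta_{j+n})}$ tends at large odd $n$ to twice that of $e^{i\theta_j}$. The value 0.756 quoted there for the latter gives 1.51, well below 2.

No counterpart of Eq. (17) makes backscattering relevant throughout this class. Take $\Gamma_j=2^{-j}$ for $j\ge2$ and $\Gamma_1=23/54$. This sequence is positive, decreasing and convex, and it has $B=0$. Equation (15) gives $g(\xi)/g(-\xi)>(1+\xi)/(1-\xi)$ for $0<\xi<1$, which is equivalent to $W>1$ there. By Eq. (6), every crystal operator then has $\Delta>\sum_jf_j^2\ge2$. The inequality $\Delta_1>2$ persists when $\Gamma_1$ is raised slightly to make $B$ positive. Pair splitting still destabilizes this smectic.

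Fluctuations and Landau level mixing modify the kernel and may break particle-hole symmetry [6], but Eq. (17) leaves a wide margin for such changes. For a general inversion-symmetric $2\times2$ elastic matrix $D(q_y)$, the equal-time covariance of the fields is proportional to $(\det D)^{1/2}D^{-1}$ [4]. Suppose that $D$ is replaced by $D'$ with $c_1D\le D'\le c_2D$. Diagonalizing $D^{-1/2}D'D^{-1/2}$ shows that no dimension grows by more than a factor $(c_2/c_1)^{1/2}$. Pair splitting therefore stays relevant whenever $c_2/c_1<\pi^2/4\approx2.47$.

## IV. Coulomb Interactions

We now verify the hypothesis of Eq. (17) for the interaction (2). Let $R=\sqrt{2N+1}$ be the cyclotron radius, and assume

$$
N\ge2,\qquad a\ge2.6R,\qquad d\ge0.3a. \tag{18}
$$

Hartree-Fock periods are close to $2.7R$ [2]. The main case of Ref. [4], $N=2$ with $a\gtrsim6$ and $d=10$, satisfies Eq. (18). Our bounds are uniform in $d$ and so include the unscreened limit.

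Let $\Phi$ be the normalized oscillator function of index $N$, which obeys $\Phi''=(y^2-R^2)\Phi$. Define

$$
M(s)=F(is)=\int dy\,\Phi^2e^{sy}=e^{s^2/4}L_N(-s^2/2)\ge1,
$$

$$
\chi=\Phi\,e^{Ry/2},\qquad I=\int dy\,\chi^4 .
$$

The direct term is

$$
U(0,y)=2\,\mathrm{Re}\int_0^\infty\frac{dp}{p}\,(1-e^{-2pd})F(p)^2e^{ipy}.
$$

We deform the contour to run from $0$ to $iR$ and then to $iR+\infty$. The vertical segment gives the completely monotone part of Eq. (14), with

$$
d\mu=2(1-\cos2sd)\,M(s)^2\,\frac{ds}{s},\qquad\sigma=sb,\quad0<s<R. \tag{19}
$$

On the horizontal segment $|(1-e^{-2pd})/p|\le2/R$, and Parseval's identity gives $\int_0^\infty dp\,|F(p+iR)|^2=\pi I$. This segment therefore contributes at most $4\pi Ie^{-Ry}/R$ in magnitude.

For the exchange term we use $0\le V(Q)\le2\pi/y$ and the representation

$$
F\big(\sqrt{y^2+p^2}\big)=\int dz\,\Phi(z+y/2)\,\Phi(z-y/2)\,e^{ipz}.
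$$

The Parseval and Schwarz relations then give

$$
0\le U(y,0)\le\frac{2\pi}{y}e^{-Ry}\int dz\,\chi^2(y/2+z)\,\chi^2(y/2-z)\le\frac{2\pi I}{y}e^{-Ry}.
$$

Adding the two errors, we have $|\delta\Gamma(y)|\le15Ie^{-Ry}/R$ for $y\ge2.6R$.

To bound $I$, put $\beta=\|\chi'\|^2/\|\chi\|^2$, and let brackets denote averages with weight proportional to $\chi^2$. Integration by parts gives $\beta=5R^2/4-\langle y^2\rangle$. Integrating the identity $[\Phi'^2+(R^2-y^2)\Phi^2]'=-2y\Phi^2$ against $e^{Ry}$ gives $\langle y\rangle=R\beta$. Since $\langle y\rangle^2\le\langle y^2\rangle\le5R^2/4$, we obtain $\beta\le\sqrt5/2$.

The Sz.-Nagy inequality [11] states that $\int\chi^4\le3^{-1/2}\|\chi'\|\,\|\chi\|^3$. With $\|\chi\|^2=M(R)$ it yields $I\le0.611\,M(R)^2$. Using $b\ge1.3R$ and $R^2\ge5$, we conclude that

$$
|\delta\Gamma_j|\le9.2\,A_N\,e^{-6.5(j-2)},\qquad A_N=\frac{e^{-2.1R^2}}{R}\,L_N(-R^2/2)^2. \tag{20}
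$$

From $L_2(-5/2)=9.125$ and $L_3(-7/2)<37.03$ we get $A_2<1.03\times10^{-3}$ and $A_3<2.2\times10^{-4}$. For $N\ge4$ we use

$$
L_N(-w)=\sum_n\binom Nn\frac{w^n}{n!}\le3^Ne^{w/2},
$$

which follows from $w^n/n!\le2^ne^{w/2}$. It gives $A_N\le9^Ne^{-1.6R^2}/R$. This bound decreases with $N$ and is below $1.22\times10^{-3}$ at $N=4$. Since $C_2=4$ and $C_{j+1}\le10\,C_j$,

$$
\sum_{j\ge2}C_j|\delta\Gamma_j|\le\frac{4\times9.2\times1.22\times10^{-3}}{1-10e^{-6.5}}<0.046. \tag{21}
$$

It remains to bound $P$ from below. In Eqs. (16) and (19) set $w=\sigma/2$ and $\gamma=8d/a$. The upper limit of integration is $Rb/2\ge3.25$. Using $M\ge1$ and $\tanh w\ge w\,\mathrm{sech}\,w$, we find

$$
P\ge\frac12\int_0^{3.25}dw\,(1-\cos\gamma w)\tanh^2w\,\mathrm{sech}^5w .
$$

Extending this integral to infinity changes it by less than $10^{-6}$. The Fourier transform of $\mathrm{sech}\,w$, together with $(\mathrm{sech}^nw)''=n^2\,\mathrm{sech}^nw-n(n+1)\,\mathrm{sech}^{n+2}w$, gives

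$$
\int_0^\infty dw\,\cos\gamma w\,\tanh^2w\,\mathrm{sech}^5w=\frac{\pi(\gamma^2+1)(\gamma^2+9)(5-\gamma^2)}{1440\cosh(\pi\gamma/2)} .
$$

The right side equals $\pi/32$ at $\gamma=0$. It is negative for $\gamma>\sqrt5$, which Eq. (18) guarantees. Hence

$$
P>\pi/64-10^{-6}>0.049. \tag{22}
$$

Equations (21) and (22) verify the hypothesis of Eq. (17). *Under the conditions (18), every classically stable half-filled Coulomb stripe state has $1\le\Delta_t\le4/\pi$.* The argument never uses the value of $\Gamma_1$, so the result survives any renormalization of that coupling which keeps $B\ge0$.

## V. Composite Fermions and the Crystal Gap

Let $t$ and $u$ be the dimensionless pair-splitting and backscattering amplitudes, and let $E_c$ be the Coulomb cutoff. The coupling $t$ grows with renormalization group eigenvalue $2-\Delta_t$, and reaches order one at the scale

$$
T^*\sim E_c\,|t|^{1/(2-\Delta_t)}. \tag{23}
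$$

By Eq. (17), the exponent lies between 1 and 1.38. When $\Delta_1<2$, the gap estimate of Ref. [4] is $E_c|u|^{1/(2-\Delta_1)}$, whose exponent is at least 3.3 by Eq. (7). Thus $T^*$ is the larger scale unless $|t|\lesssim|u|^{2.4}$. One expects instead $|t|\gg|u|$, since the edges involved span a distance $a$ for pair splitting and $3a/2$ for backscattering.

The operator $O_j$ has conformal spin $\pm1$, like electron hopping between Luttinger chains [12], so its relevance does not by itself imply a gap. Its meaning becomes clear in terms of the dual chiral fermions $\tilde\psi_j\sim e^{i\tilde\phi_j}$ of Ref. [8]. These composite fermions have chirality opposite to $\psi_j$ and obey

$$
\tilde\phi_{j+1}-\tilde\phi_j=(-1)^j\theta_j .
$$

It follows that $O_j$ is $\tilde\psi_{j+1}^\dagger\tilde\psi_{j-1}$ or its conjugate. Pair splitting thus moves a composite fermion by one stripe period.

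The dual densities satisfy $\tilde\rho_j+\tilde\rho_{j+1}=(-1)^j(\rho_j+\rho_{j+1})$. By Eq. (3), the duality therefore replaces $g(\xi)$ by $g(-\xi)$. Free electrons have $g=2\pi v/(1+\xi)$, so the composite fermions are free when $g=2\pi v/(1-\xi)$. This is the $\sigma\to0$ limit of Eq. (15). It corresponds to $\Gamma_j=-4\pi v|j|$, the potential between lines of logarithmically interacting charges.

For this interaction the smectic with pair splitting is solvable at any amplitude. After the hopping phases are absorbed into the fields,

$$
H=\sum_j\int dx\,\Big[i(-1)^jv\,\tilde\psi_j^\dagger\partial_x\tilde\psi_j-\tilde t\,\big(\tilde\psi_{j+1}^\dagger\tilde\psi_{j-1}+\mathrm{h.c.}\big)\Big], \tag{24}
$$

with $\tilde t\sim tE_c$. The bands are $\pm vk_x-2\tilde t\cos k_ya$, so the ground state has a warped, open Fermi surface. The $2k_F$ density operator $e^{i\theta_j}$ is bilinear in $\tilde\psi_j$ and $\tilde\psi_{j+1}$. Integrating over the Fermi sea and applying Wick's theorem gives

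$$
\big|\langle e^{i\theta_{j+2n}(x)}e^{-i\theta_j(0)}\rangle\big|\propto\frac{J_n^2(2\tilde tx/v)}{x^2}. \tag{25}
$$

At $\tilde t=0$ this vanishes for $n\ne0$, as sliding symmetry requires. For any $\tilde t\ne0$, correlations spread over $|n|\lesssim2|\tilde tx|/v$ stripes, and their envelope at fixed $n$ falls as $|x|^{-3}$. In this example the smectic gives way to a striped composite-fermion metal.

We finally consider fillings slightly away from 1/2. The operator $O_j$ then carries momentum $\pm G$, alternating with $j$, where $G=a(2\nu^*-1)$. This oscillation stops the growth of $t$ at the length $1/|G|$. However, the product $O_jO_{j+1}$ carries no momentum, and its phase $\theta_{j-1}-\theta_{j+1}$ is that of the leading crystal operator. As for coupled chains [12], backscattering is therefore generated at second order:

$$
\delta u\propto t^2\int dx\,d\tau\,e^{iGx}K(x,\tau). \tag{26}
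$$

The operator product coefficient $K$ follows from Eq. (4), with the kernel taken at half filling. The $\alpha_k$ term drops out, because it multiplies a function which is odd under $k\to k+\pi$. The result is

$$
K=\exp\Big[-\int_0^1d\xi\,w(\xi)\ln r_k\Big],\qquad w(\xi)=\frac8\pi\,\xi\,(\xi\cosh\eta-\sinh\eta). \tag{27}
$$

This function is homogeneous of degree $-\kappa$, where $\kappa=\int_0^1w\,d\xi=2\Delta_t-\Delta_1$.

Assume now that $B>0$ and that $W\le1$, with $W$ not identically one. This is the regime found numerically in Ref. [4]. Together with Eq. (12) it gives $0\le\tanh\eta\le\xi$. Hence $0\le w\le8\xi^2/\pi$ and $0<\kappa\le8/3\pi<1$. It follows that $K(x,\tau)<K(0,\tau)$ for $x\neq0$, and so

$$
\int d\tau\,[K(0,\tau)-K(x,\tau)]=A\,|x|^{1-\kappa},\qquad A>0. \tag{28}
$$

The constant $A$ is finite. To see this, note that $K(0,\tau)\propto|\tau|^{-\kappa}$ and

$$
1-\frac{K(x,\tau)}{K(0,\tau)}\le\frac12\int_0^1d\xi\,w\,\ln\Big(1+\frac{x^2}{v_k^2\tau^2}\Big).
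$$

Thus $A$ is bounded by a multiple of $\int_0^1d\xi\,w\,v_k^{\kappa-1}$, which converges because $v_k\ge B\sqrt{1-\xi^2}/2\pi$.

The term $K(0,\tau)$ does not contribute to Eq. (26) when $G\ne0$. The Fourier transform of $|x|^{1-\kappa}$ is a nonzero multiple of $|G|^{\kappa-2}$. Therefore $|\delta u|\sim t^2|G|^{\kappa-2}$, with a nonvanishing coefficient.

Where this term exceeds the bare amplitude, the scaling estimate $E_g\sim E_c|\delta u|^{1/(2-\Delta_1)}$ for the crystal gap becomes

$$
E_g\sim T^*\left|\frac{\delta\nu_0}{\nu^*-1/2}\right|^{(2-\kappa)/(2-\Delta_1)},\qquad\delta\nu_0\sim\frac{\ell}{a}\,\frac{T^*}{E_c}. \tag{29}
$$

This holds to leading order in $t$, for $\delta\nu_0\ll|\nu^*-1/2|\ll\ell/a$. The exponent is positive, and equals 3.8 in the model with only $\Gamma_1$. The gap thus *rises* toward $T^*$ as half filling is approached, in the center of the region where Ref. [4] found it to collapse.

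Perturbation theory fails for $|\nu^*-1/2|\lesssim\delta\nu_0$. Apart from the solvable case, we have not determined whether the ground state in this window is a crystal, a composite-fermion metal, or a paired state. Experiments do find anomalies centered on half filling at the lowest temperatures [13]. The window $\delta\nu_0$ is narrow when $t$ is small, however, and we do not claim that Eq. (29) explains them.

## VI. Summary

The stability of the half-filled quantum-Hall smectic has been debated in terms of $2k_F$ backscattering, whose relevance depends on details of the elastic kernel. We have shown that pair splitting between three adjacent edges removes this sensitivity for a broad class of interactions. Our conclusions are as follows: i) pair splitting has dimension between 1 and 4/π for every classically stable kernel which is completely monotone beyond nearest neighbors, while all crystal operators have dimension above 4/π; ii) the same bounds hold for the Coulomb kernel in all Landau levels $N\ge2$ under the conditions (18), and the instability survives substantial renormalization of that kernel; and iii) the process is composite-fermion hopping, which gives an open Fermi surface in a solvable case and, in perturbation theory, a resonant enhancement of the crystal gap near $\nu^*=1/2$.
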